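\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[section]{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Improve}{\textsc{Improve}}
\DeclareMathOperator{\spn}{span}

\title{Machine Scheduling with Two Job Sizes:\\ Local Search without Blocking Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In the restricted assignment problem each job has a size and a set of
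  machines on which it may run, and the maximum machine load is to be
  minimized. For instances with two job sizes, $1$ and $\epsilon$,
  Annamalai~\cite{Ann16} gave a polynomial time algorithm whose approximation
  ratio tends to $1+\sqrt3/2\approx1.866$ as $\epsilon\to0$.

  We give a short proof of his theorem, with the better ratio
  $\min\{7/4+\epsilon/2+\zeta,\ 11/6+\zeta\}$ for every fixed $\zeta>0$.
  Earlier local searches for the problem find the parts of the current
  solution that block an improvement, and then try to move those parts. Ours
  rebuilds the whole solution recursively. The analysis is a single induction
  and uses no alternating trees, flow decompositions or certificates of
  infeasibility.
\end{abstract}

\section{Introduction}

An instance of \textsc{restricted assignment makespan minimization} has a set
$M$ of machines and a set $J$ of jobs. Job $j$ has a size $p_j$ and a nonempty
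set $\Gamma(j)\subseteq M$ of eligible machines. A schedule
$\sigma:J\to M$ with $\sigma(j)\in\Gamma(j)$ has \emph{makespan}
\[
  \max_{i\in M}\sum_{j\in\sigma^{-1}(i)}p_j,
\]
which we wish to minimize. Lenstra, Shmoys and Tardos~\cite{LST90} gave a
$2$-approximation, even for unrelated machines, and showed that ratios below
$3/2$ are NP-hard to achieve. Svensson~\cite{Sve12} proved that the
Configuration LP has integrality gap at most $33/17$. Jansen and Rohwedder
lowered this bound to $11/6$~\cite{JR17} and approached it in
quasi-polynomial time~\cite{JR20}.

Polynomial time algorithms that beat the factor $2$ are known in the
\emph{$(1,\epsilon)$-case}, where every size is $1$ or $\epsilon\in(0,1)$.
The first is due to Chakrabarty, Khanna and Li~\cite{CKL15} and gains a small
absolute constant. Annamalai~\cite[Theorem~1.1]{Ann16} obtained, for every
fixed $\zeta>0$, the ratio
\[
  1+R(\epsilon,\zeta),\qquad\text{where}\quad
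  R(\epsilon,\zeta)=\tfrac12\bigl(\sqrt{3-2\epsilon}+\epsilon\bigr)+\zeta,
\]
and deduced the ratio $17/9+\zeta$ for all $\epsilon$. His algorithm is a
local search in the tradition of Haxell's hypergraph matching
argument~\cite{Hax95}, which had earlier been adapted to max-min
allocation~\cite{AFS12,PS12,AKS15}. It maintains layers of machines linked by
systems of disjoint paths, and its analysis constructs a dual solution of the
Configuration LP.

Davies, Rothvoss and Zhang~\cite{DRZ20} showed that matroids can replace the
path systems in the max-min setting. The work closest to ours is that of
Bamas, Lindermayr, Megow, Rohwedder and Schl\"oter~\cite{BLMRS24}. They reduce
scheduling with two sizes to an allocation problem over a matroid and a
polymatroid, and obtain the ratio $7/4+\zeta$. Their local search computes
addable and blocking elements, and when it fails it assembles a combinatorial
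certificate of infeasibility. To our knowledge this is the simplest previous
route to Annamalai's theorem.

\paragraph{Our Results.}
We give a simpler proof. In all statements $\epsilon$ is part of the input, and
the algorithms are deterministic.

\begin{theorem}\label{thm:main}
  For every fixed $\zeta>0$, the $(1,\epsilon)$-case has a polynomial time
  approximation algorithm with ratio $7/4+\epsilon/2+\zeta$.
\end{theorem}

As in~\cite{Ann16}, a single bipartite matching does better when $\epsilon$ is
large, and the two algorithms together give a uniform bound.

\begin{theorem}\label{thm:uniform}
  For every fixed $\zeta>0$, the $(1,\epsilon)$-case has a polynomial time
  approximation algorithm with ratio $11/6+\zeta$.
\end{theorem}

The function $\sqrt{3-2\epsilon}+\epsilon$ is increasing on $[0,1]$, so
$1+R(\epsilon,0)\ge1+\sqrt3/2>11/6+1/40$. Also $17/9>11/6+1/40$. Hence
Theorem~\ref{thm:uniform} with $\zeta=1/40$ gives both of Annamalai's theorems,
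even without their additive error term.

\begin{corollary}\label{cor:annamalai}
  There is a polynomial time algorithm for the $(1,\epsilon)$-case whose ratio,
  for every $0<\epsilon<1$, is at most $\min\{1+R(\epsilon,0),\ 17/9\}$.
\end{corollary}

Our ratios do not improve on the one stated in~\cite{BLMRS24}. The contribution
is the proof. Besides textbook facts on matchings and matroids, it uses only
the algorithm of~\cite{LST90}, and only for the easy case in which the optimum
is at least $2$.

\paragraph{Our Techniques.}
Divide each machine into slots of size $\epsilon$. We look for a placement of
the small jobs that leaves $b\approx1/(4\epsilon)$ slots empty on enough
machines to host all the big jobs. Suppose that our current solution is short
by $u$ big jobs. Ignoring that solution, we greedily choose $\Omega(u)$ new
machines and about $2b$ slots on each. These slots may be incompatible with the
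ones that are already being kept empty.

We do not ask which of the old machines cause the conflict. We replace
\emph{all} of them, starting from nothing, by recursive calls that must respect
both the new slots and the old slots still in use. Old machines are released as
replacements arrive. Once the remaining old machines are noticeably fewer than
the new ones, they hold too few slots to spoil all the new ones, and we make
progress. Until then, the recursive subproblem is short by noticeably more than
$u$ jobs. This larger shortfall pays for the additional slots that it must
respect, and it also bounds the recursion.

Several ingredients are borrowed. Asking for more slots than are needed, and
updating only when a constant fraction of the candidates succeed, come from the
lazy local search of Annamalai, Kalaitzis and Svensson~\cite{AKS15}. Geometric
growth goes back to Pol\'a\v{c}ek and Svensson~\cite{PS12}, and our count of
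recursive calls corresponds to the count of signature vectors
in~\cite{AKS15,Ann16}. The greedy step in a matroid follows~\cite{DRZ20}. The
dual view of the small jobs, recursion by contraction, and the submodularity
estimate in Lemma~\ref{lem:greedy} have counterparts in~\cite{BLMRS24}. What we
add is the complete rebuilding, which removes the blocking sets, and a
one-line condition on the input of each call, which removes the certificates.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation. We model the problem in
Section~\ref{sec:matroids}, state the algorithm in Section~\ref{sec:algorithm}
and analyze it in Section~\ref{sec:analysis}. Theorems~\ref{thm:main}
and~\ref{thm:uniform} are derived in Sections~\ref{sec:mainproof}
and~\ref{sec:balancing}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and Conventions}

Let $J_b$ and $J_s$ be the sets of \emph{big} jobs (size $1$) and \emph{small}
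jobs (size $\epsilon$), let $n=|J_b|$, and let $\OPT$ be the optimal makespan.
If all jobs are small we rescale them to be big. Thus $n\ge1$ and $\OPT\ge1$.
We use the following consequence of the rounding theorem of Lenstra, Shmoys and
Tardos.

\begin{theorem}[\cite{LST90}]\label{thm:lst}
  For restricted assignment, a schedule of makespan at most
  $\OPT+\max_jp_j$ can be computed in polynomial time.
\end{theorem}

\subsection{Matroids}

We refer to~\cite{Sch03} for the basic theory. In a matroid with rank function
$r$, let $\spn(S)=\{i: r(S\cup\{i\})=r(S)\}$. We say that $S$ \emph{spans} $S'$
if $S'\subseteq\spn(S)$. This relation is transitive.

In a matroid with rank function $\rho$, write
$\rho(X\mid D)=\rho(X\cup D)-\rho(D)$, and call $X$ \emph{free over $D$} if
$\rho(X\mid D)=|X|$. The sets free over $D$ are the independent sets of the
matroid obtained by contracting $D$. We need two standard facts.
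\begin{enumerate}[label=(F\arabic*)]
\item\label{f:basis} Subsets of a set that is free over $D$ are free over $D$.
  Every maximal subset of a set $U$ that is free over $D$ has size
  $\rho(U\mid D)$.
\item\label{f:chain} A set that is free over $D$ is free over every subset of
  $D$. If $X$ is free over $D$ and $Y$ is free over $D\cup X$, then $X\cup Y$
  is free over $D$.
\end{enumerate}

\section{The $(1,\epsilon)$ Case}

Two kinds of instances have an easy $3/2$-approximation. If $\OPT\ge2$, we use
Theorem~\ref{thm:lst}. If $\OPT<2$, the big jobs can be matched to distinct
eligible machines. If in addition $\epsilon|J_s|\le1/2$, we take such a
matching and place the small jobs arbitrarily. We therefore assume that
\begin{equation}\label{eq:assume}
  \OPT<2\qquad\text{and}\qquad 1/\epsilon<2|J_s|.
\end{equation}
Put $k=\lfloor1/\epsilon\rfloor$ and $c=\lfloor\OPT/\epsilon\rfloor$, so that
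$1\le k\le c<4|J_s|$. Until Section~\ref{sec:mainproof} we assume that $c$ is
known. The parameters of the algorithm are
\[
  \gamma=\min\{\zeta,1\},\qquad
  \delta=\frac{\gamma^2}{16},\qquad
  b=\Bigl\lfloor\frac{1}{(4+4\gamma)\epsilon}+\frac12\Bigr\rfloor,\qquad
  a=2b-1.
\]
They satisfy
\begin{equation}\label{eq:params}
  (2+2\gamma)a\le\frac1\epsilon<k+1
  \qquad\text{and}\qquad
  b\epsilon>\frac1{4+4\gamma}-\frac\epsilon2\ge\frac14-\frac\epsilon2-\zeta.
\end{equation}

\subsection{Matroids for Job Placement}\label{sec:matroids}

Give each machine $i$ its own set $V_i$ of $c$ \emph{slots}. Let
$V_Z=\bigcup_{i\in Z}V_i$ for $Z\subseteq M$, and let $V=V_M$. A
\emph{placement} assigns the small jobs to distinct slots on eligible machines.
A placement exists, because an optimal schedule has at most $c$ small jobs on
each machine.

\begin{definition}[The two matroids]
  The matroid $\cM$ has ground set $M$ and rank function $r$. A set of machines
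  is independent if its members can be matched to distinct big jobs that may
  run on them. The matroid $\cN$ has ground set $V$ and rank function $\rho$. A
  set of slots is independent if some placement leaves all of them empty.
\end{definition}

Here $\cM$ is a transversal matroid, of rank $n$ by~\eqref{eq:assume}, and
$\cN$ is the dual of the transversal matroid whose bases are the slot sets
occupied by placements. Both rank functions can be evaluated by bipartite
matching. From now on, ``span'' refers to $\cM$ and ``free'' refers to $\cN$.

\begin{lemma}\label{lem:opt}
  There is a basis $B^*$ of $\cM$ such that $\rho(V_Z)\ge k|Z|$ for every
  $Z\subseteq B^*$.
\end{lemma}
\begin{proof}
  Let $B^*$ be the set of machines that hold a big job in an optimal schedule.
  Each of them has at most $\lfloor(\OPT-1)/\epsilon\rfloor\le c-k$ small jobs.
  The corresponding placement leaves at least $k$ slots empty on each machine
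  of $B^*$.
\end{proof}

\begin{definition}[Served machines and deficiency]
  For $X\subseteq V$, the set of machines \emph{served} by $X$ and the
  \emph{deficiency} of $X$ are
  \[
    S(X)=\{i\in M:|X\cap V_i|\ge b\}\qquad\text{and}\qquad d(X)=n-r(S(X)).
  \]
\end{definition}

\begin{lemma}\label{lem:schedule}
  Given an independent set $X$ of $\cN$ with $d(X)=0$, we can compute in
  polynomial time a schedule of makespan at most
  $(7/4+\epsilon/2+\zeta)\OPT$.
\end{lemma}
\begin{proof}
  Match the big jobs to distinct machines of $S(X)$, and choose a placement that
  leaves $X$ empty. A machine without a big job has load at most
  $c\epsilon\le\OPT$. By~\eqref{eq:params}, any other machine has load at most
  $1+(c-b)\epsilon\le\OPT+3/4+\epsilon/2+\zeta$. Now use $\OPT\ge1$.
\end{proof}

If $b=0$, then $X=\emptyset$ already has deficiency $0$. So we assume $b\ge1$.

\subsection{Recursive Local Search}\label{sec:algorithm}

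The procedure $\Improve(D,X)$ reduces the deficiency of $X$ by a constant
factor while staying free over a set $D$ of slots reserved by its callers.

\begin{definition}[Valid and successful calls]\label{def:valid}
  A call $\Improve(D,X)$ is \emph{valid} if $X$ is free over $D$, its
  deficiency $u=d(X)$ is positive, and
  \begin{equation}\label{eq:budget}
    \rho(D)\le(1+\gamma)\,a\,u.
  \end{equation}
  The call \emph{succeeds} if it returns a set $X'$ such that $X'$ is free over
  $D$, the set $S(X')$ spans $S(X)$, and $d(X')\le(1-\delta)u$.
\end{definition}

The procedure is Algorithm~\ref{alg:improve}. In it, $A$ is the set of new
machines and $Q$ is the set of their slots. The set $Y$ is the replacement for
$X$ that is under construction, and $K$ is the set of old machines that are
still needed. We write $X_K=\bigcup_{i\in K}X_i$. All variables are local to the
call.

\begin{algorithm}[ht]
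  \caption{$\Improve(D,X)$: Reduce the deficiency $u=d(X)$.}
  \label{alg:improve}
  \begin{algorithmic}[1]
    \State $A\gets\emptyset$, $Q\gets\emptyset$.
    \While{some machine $i\notin\spn(S(X)\cup A)$ has a set $Q_i$ of $a$ slots
      free over $D\cup Q$}\label{step:greedy}
      \State $A\gets A\cup\{i\}$, $Q\gets Q\cup Q_i$.
    \EndWhile
    \State $Y\gets\emptyset$, $K\gets S(X)$. For each $i\in K$ fix
      $X_i\subseteq X\cap V_i$ with $|X_i|=b$.
    \Loop
      \State While some $i\in K$ lies in
        $\spn(S(Y)\cup(K\setminus\{i\}))$, delete $i$ from $K$.\label{step:prune}
      \State Extend $X_K$ to a maximal subset $W$ of $X_K\cup Q$ that is free
        over $D$.\label{step:extend}
      \State \textbf{if} $d(W\cup Y)\le(1-\delta)u$ \textbf{then return}
        $W\cup Y$.\label{step:test}
      \State $Y\gets\Improve(D\cup X_K\cup Q,\ Y)$.\label{step:recurse}
    \EndLoop
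  \end{algorithmic}
\end{algorithm}

\subsection{Running Time Analysis}\label{sec:analysis}

We show that every valid call succeeds in polynomial time. For the next three
lemmas, fix a valid call. Consider an execution of Step~\ref{step:test} such
that all earlier calls made in Step~\ref{step:recurse} have succeeded, and put
\[
  D'=D\cup X_K\cup Q\qquad\text{and}\qquad A'=A\cap S(W).
\]

\subsubsection{Basic Invariants}

Step~\ref{step:greedy} ensures that $A$ is disjoint from $S(X)$, that each
machine of $A$ raises the rank of $S(X)$ by one, and, by~\ref{f:chain}, that
$Q$ is free over $D$. Thus
\begin{equation}\label{eq:A}
  \rho(Q\mid D)=|Q|=a|A|
  \qquad\text{and}\qquad
  r(S(X)\cup A_0)=n-u+|A_0|\quad\text{for all }A_0\subseteq A.
\end{equation}
Step~\ref{step:extend} is well defined because $X_K\subseteq X$ is free over
$D$.

\begin{lemma}\label{lem:invariants}
  The set $Y$ is free over $D'$, the set $W\cup Y$ is free over $D$, and
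  $S(W\cup Y)$ spans $S(X)\cup A'$.
\end{lemma}
\begin{proof}
  The loop maintains two invariants: $Y$ is free over $D\cup X_K\cup Q$, and
  $S(Y)\cup K$ spans $S(X)$. Both hold when $Y=\emptyset$ and $K=S(X)$. A
  deletion in Step~\ref{step:prune} preserves the first by~\ref{f:chain}, and
  it does not change the span of $S(Y)\cup K$. A successful call in
  Step~\ref{step:recurse} preserves both by Definition~\ref{def:valid}.

  Since $W$ is free over $D$ and $D\cup W\subseteq D'$, the set $W\cup Y$ is
  free over $D$ by~\ref{f:chain}. Finally, $S(W\cup Y)$ contains
  $S(Y)\cup K\cup A'$.
\end{proof}

\subsubsection{Many New Machines}

The next lemma is the only place where the analysis of $\Improve$ uses the
optimal schedule.

\begin{lemma}\label{lem:greedy}
  $|A|\ge\gamma u/4$.
\end{lemma}
\begin{proof}
  Let $Z=B^*\setminus\spn(S(X)\cup A)$. Since $B^*$ is independent of size $n$,
  \eqref{eq:A} gives $|Z|\ge u-|A|$. No machine $i\in Z$ can be added in
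  Step~\ref{step:greedy}, so $\rho(V_i\mid D\cup Q)\le a-1$. By
  Lemma~\ref{lem:opt} and submodularity,
  \[
    k|Z|\le\rho(V_Z)\le\rho(D\cup Q)+(a-1)|Z|.
  \]
  Using~\eqref{eq:params} on the left, and~\eqref{eq:budget} and~\eqref{eq:A} on
  the right, we get
  \[
    (1+2\gamma)a\,(u-|A|)\le(k+1-a)|Z|\le\rho(D\cup Q)\le(1+\gamma)au+a|A|.
  \]
  Hence $\gamma u\le(2+2\gamma)|A|\le4|A|$.
\end{proof}

\subsubsection{Relating the Set Sizes}

\begin{lemma}\label{lem:fail}
  If the test in Step~\ref{step:test} fails, then $d(Y)\ge(1+\delta)u$ and the
  call in Step~\ref{step:recurse} is valid.
\end{lemma}
\begin{proof}
  We have $d(W\cup Y)>(1-\delta)u$. Lemma~\ref{lem:invariants} and~\eqref{eq:A}
  give $d(W\cup Y)\le u-|A'|$. After Step~\ref{step:prune} we have
  $r(S(Y)\cup K)=r(S(Y))+|K|$, so $d(W\cup Y)\le d(Y)-|K|$. Therefore
  \begin{equation}\label{eq:fail}
    |A'|<\delta u\qquad\text{and}\qquad d(Y)>(1-\delta)u+|K|.
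  \end{equation}

  Next we count the slots of $W$. There are $b$ on each machine of $K$, at most
  $a=2b-1$ on each machine of $A'$, and at most $b-1$ on each machine of
  $A\setminus A'$. By~\ref{f:basis}, $|W|=\rho(X_K\cup Q\mid D)$, which is at
  least $\rho(Q\mid D)=a|A|$. So
  \[
    (2b-1)|A|\le|W|\le b|K|+(b-1)|A|+b|A'|.
  \]
  Comparing the two ends, and substituting the result into the upper bound,
  gives
  \begin{equation}\label{eq:count}
    |A|\le|K|+|A'|\qquad\text{and}\qquad|W|\le a\,(|K|+|A'|).
  \end{equation}

  By Lemma~\ref{lem:greedy}, \eqref{eq:fail} and~\eqref{eq:count}, we have
  $|K|\ge(\gamma/4-\delta)u\ge3\gamma u/16$. Thus $|K|\ge\gamma|K|\ge3\delta u$,
  and~\eqref{eq:fail} yields $d(Y)\ge(1+\delta)u$. Moreover,
  \begin{align*}
    \frac{\rho(D')}{a}=\frac{\rho(D)+|W|}{a}
    &\le(1+\gamma)u+|K|+\delta u
      &&\text{by \eqref{eq:budget}, \eqref{eq:fail}, \eqref{eq:count}}\\
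    &\le(1+\gamma)\bigl((1-\delta)u+|K|\bigr)
      &&\text{as }\gamma|K|\ge3\delta u\ge(2+\gamma)\delta u\\
    &\le(1+\gamma)\,d(Y)
      &&\text{by \eqref{eq:fail}.}
  \end{align*}
  Since $Y$ is free over $D'$ by Lemma~\ref{lem:invariants}, the call is valid.
\end{proof}

\subsubsection{Polynomial Bound on the Number of Calls}

The \emph{level} of a valid call with deficiency $u$ is the nonnegative integer
$\ell=\lfloor\log_{1+\delta}(n/u)\rfloor$.

\begin{proposition}\label{prop:calls}
  Every valid call of level $\ell$ succeeds. Its recursion tree has at most
  $2^\ell\le n^{1/\delta}$ nodes.
\end{proposition}
\begin{proof}
  We use strong induction on $\ell$, and follow the calls made in
  Step~\ref{step:recurse} in order. Suppose that the earlier ones have
  succeeded. By Lemma~\ref{lem:fail} the next one is valid and has level less
  than $\ell$, so it succeeds by induction. It multiplies $d(Y)$ by at most
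  $1-\delta\le1/(1+\delta)$, so the call after it, if there is one, has a
  strictly higher level.

  These calls therefore have distinct levels in $\{0,\dots,\ell-1\}$. In
  particular there are at most $\ell$ of them, and the test in
  Step~\ref{step:test} eventually passes. By that test and
  Lemma~\ref{lem:invariants}, the returned set has the three properties in
  Definition~\ref{def:valid}. The recursion tree has at most
  $1+\sum_{j<\ell}2^j=2^\ell$ nodes. Finally, $2^\ell\le n^{1/\delta}$ because
  $\log_2(1+\delta)\ge\delta$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Assume~\eqref{eq:assume} and suppose that $c$ is known. Start with
  $X=\emptyset$, and while $d(X)>0$ replace $X$ by $\Improve(\emptyset,X)$. Each
  of these calls is valid, because $X$ is independent and $\rho(\emptyset)=0$.
  By Proposition~\ref{prop:calls} each one keeps $X$ independent and reduces the
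  integer $d(X)$. After at most $n$ of them, Lemma~\ref{lem:schedule} gives the
  required schedule.

  There are at most $n^{1+1/\delta}$ calls in total. The number of slots is less
  than $4|M||J_s|$, and every step other than a recursive call needs only
  polynomially many rank evaluations; the sets $Q_i$ and $W$ are found greedily,
  by~\ref{f:basis}. The running time is thus bounded by a polynomial that
  depends only on $\zeta$.

  Since $\OPT$ is unknown, we try every $c$ with $k\le c<4|J_s|$ for which the
  big jobs can be matched and a placement exists. We abandon any run that
  exceeds the time bound. We also run the two $3/2$-approximations for the
  instances that violate~\eqref{eq:assume}, and output the best schedule found.
\end{proof}

\subsection{Balancing Against Bipartite Matching}\label{sec:balancing}

For large $\epsilon$ we use the matching algorithm that serves the same purpose
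in~\cite{Ann16}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
  If $\epsilon\le1/6$, Theorem~\ref{thm:main} gives the ratio $11/6+\zeta$.
  Suppose that $\epsilon>1/6$. As before, we may assume~\eqref{eq:assume} and
  that $c$ is known. Mark one slot on each machine. Match all jobs to distinct
  slots on eligible machines, with big jobs allowed only in marked slots. Such a
  matching exists, because in an optimal schedule each machine has either at
  most $c$ small jobs and no big job, or one big job and at most $c-k\le c-1$
  small jobs. Any such matching gives makespan at most
  \[
    1+(c-1)\epsilon\le\OPT+1-\epsilon\le\tfrac{11}{6}\,\OPT.\qedhere
  \]
\end{proof}

\section{Conclusion}

The procedure $\Improve$ uses nothing about scheduling beyond
Lemma~\ref{lem:opt}, and it works for any two matroids with that property. Its
simplicity has two costs. Rounding to whole slots loses the term $\epsilon/2$ in
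Theorem~\ref{thm:main}. Also, we compare with the optimal schedule, so unlike
the analysis in~\cite{Ann16} ours gives no bound on the integrality gap of the
Configuration LP. For two job sizes that gap is known to be at most
$5/3$~\cite{JLM16}. It would be interesting to reach this ratio in polynomial
time.

\end{document}
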